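\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\vp}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\dcat}[1]{\cat{D}(#1)}
\newcommand{\dfb}[1]{\cat{D}^{\mathsf{f}}_{\mathsf{b}}(#1)}
\newcommand{\dfl}[1]{\cat{D}^{\mathsf{fl}}_{\mathsf{b}}(#1)}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\supp}{supp}
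\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{chunk}[subsection]{}
\numberwithin{equation}{subsection}

\title[Thick subcategories along local homomorphisms]{Lattices of thick subcategories\\ along local homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vp\colon R\to S$ be a local homomorphism of commutative noetherian rings. We prove that restriction along $\vp$ identifies the lattices of thick subcategories of complexes with finite length homology over the two rings precisely when $\vp$ is exceptional complete intersection and, unless $R$ is a hypersurface, the extension of residue fields is purely inseparable. This removes the hypotheses of surjectivity and of finite projective dimension from a theorem of Iyengar, Letz, Liu, and Pollitz. For finite maps we also settle the same question for the whole bounded derived category. An example shows that finite building need not ascend along a large homomorphism.
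\end{abstract}

\maketitle

\section*{Introduction}

This paper determines which homomorphisms of commutative noetherian local rings leave the lattice of thick subcategories unchanged. It belongs to a line of work, begun by Dwyer, Greenlees, and Iyengar~\cite{DGI} and continued in \cite{Pollitz,BILP}, that detects complete intersections in derived categories. Let $\dfl R$ be the derived category of $R$-complexes with finite length homology. Iyengar, Letz, Liu, and Pollitz~\cite[Theorem~1]{ILLP} proved that a \emph{surjective} map $\vp\colon R\to S$ \emph{of finite projective dimension} induces an isomorphism between the lattices of thick subcategories of $\dfl R$ and $\dfl S$ if and only if $\vp$ is exceptional complete intersection. This means that $\Ker\vp$ is generated by a regular sequence that is linearly independent in the cotangent space of $R$.

Brochard, Iyengar, and Khare~\cite{BIK} define exceptional complete intersections among all local homomorphisms; the class includes every flat map with regular closed fiber. Restriction along any local homomorphism $\vp$ also gives a map
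\[
F_\vp\colon \Thick\dfl R\longrightarrow \Thick\dfl S
\]
between the ordered sets of thick subcategories. It is the preimage under restriction when the extension of residue fields is finite; see \ref{ch:F} for the general case. Our main result places no condition on $\vp$.

\begin{introthm}
\label{thm:1}
Let $\vp\colon (R,\fm,k)\to (S,\fn,\ell)$ be a local homomorphism. Then $F_\vp$ is an isomorphism of lattices if and only if $\vp$ is exceptional complete intersection and either $k\subseteq\ell$ is purely inseparable or $R$ is a hypersurface.
\end{introthm}

This is Theorem~\ref{thm:main}. Purely inseparable extensions are algebraic, and may be trivial or infinite; regular rings count as hypersurfaces. For surjective maps the theorem says that finite projective dimension is a consequence of the lattice isomorphism. For other maps it shows that the verbatim extension of \cite[Theorem~1]{ILLP} is false, already for $\mathbb R[x,y]/(x^2,y^2)\to \mathbb C[x,y]/(x^2,y^2)$, and it lists all the exceptions. Proposition~\ref{prop:one} gives a test for the exceptional complete intersection property that is insensitive to residue fields.

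By \cite[Example~3.7]{ILLP}, the theorem just quoted does not extend to complexes with larger support. The correct statement for the bounded derived category $\dfb S$ is the following one, proved in Theorem~\ref{thm:global}.

\begin{introthm}
\label{thm:2}
Let $\vp\colon R\to S$ be a finite map of commutative noetherian rings. Restriction induces a bijection from the thick subcategories of $\dfb S$ to those of $\dfb R$ supported in $\supp_RS$ if and only if $\Spec S\to\Spec R$ is injective and each local map $R_{\fq\cap R}\to S_\fq$ satisfies the conditions in Theorem~\ref{thm:1}.
\end{introthm}

For a surjective map, $F_\vp$ is onto exactly when finite building ascends along $\vp$. A surjection of finite projective dimension is exceptional complete intersection if and only if it is large in the sense of Levin~\cite{Levin}, that is, the induced map $\pi(\vp)\colon\pi(S)\to\pi(R)$ of homotopy Lie algebras is injective. It is thus natural to expect that ascent characterizes large maps in general. It does not.

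\begin{introthm}
\label{thm:3}
If finite building ascends along a surjective local map $\vp$, then $\pi^n(\vp)$ is injective for all even $n$ and all but finitely many odd $n$. However, over each field there is a large homomorphism of artinian algebras along which finite building does not ascend.
\end{introthm}

See Theorem~\ref{thm:ascent} and Example~\ref{ex:large}. We do not know whether ascent forces injectivity in the remaining odd degrees.

The proof of Theorem~\ref{thm:1} uses the theorem from \cite{ILLP}; the new work concerns the finiteness of projective dimension and extensions of the residue field. Testing with cones on elements of $\pi^2(S)$ is an idea from \cite{Pollitz,BILP}, and applying the theorem of Hopkins and Neeman over an enveloping algebra is one from \cite{DGI,BILP}. The closest results on flat maps that we know of are those of Letz~\cite[Corollary~2.11]{Letz}, that finite building descends along them, and of Liu~\cite{Liu}, that dominance does. Liu also handles infinite residue field extensions by combining restriction with coproducts.

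\section{Restriction of thick subcategories}
\label{se:restriction}

In this section we construct $F_\vp$ and prove Theorem~\ref{thm:1} for surjective maps. Rings are commutative and, apart from polynomial rings in infinitely many variables, noetherian. We write $\dcat R$ for the derived category of $R$ and $\thick_R(M)$ for the thick subcategory generated by $M$. The notation $M\models_RN$, read $M$ \emph{finitely builds} $N$, means that $N$ is in $\thick_R(M)$, and $M\sim_RN$ means that $\thick_R(M)=\thick_R(N)$. Exact functors preserve both relations.

\begin{chunk}
\label{ch:HN}
By Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman}, perfect $R$-complexes $M$ and $N$ with $\supp M\supseteq\supp N$ satisfy $M\models_RN$. Let $K(\fa)$ denote the Koszul complex on some finite generating set of an ideal $\fa$. If $M\in\dfb R$ is supported in $V(\fa)$, then
\[
K(\fa)\otimes_RM\sim_RM\,.
\]
Indeed, one may replace the generators by powers that are zero on $M$ in $\dcat R$, and then the left side is a direct sum of suspensions of $M$.

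When $(R,\fm,k)$ is local we set $K^R=K(\fm)$. Each object of $\dfl R$ is isomorphic to a bounded complex of modules of finite length, so it is obtained from $k$ by finitely many suspensions and cones. Restriction gives an equivalence $\dfl{\widehat R}\to\dfl R$.
\end{chunk}

\begin{chunk}
\label{ch:F}
Let $\vp\colon (R,\fm,k)\to (S,\fn,\ell)$ be a local homomorphism and $\vp_*\colon\dcat S\to\dcat R$ the restriction functor. If $[\ell:k]$ is infinite, then $\vp_*(\ell)$ is an infinite direct sum of copies of $k$, so such sums have to be allowed. For a thick subcategory $\cat U$ of $\dfl R$, let $\cat U^\oplus$ be the smallest thick subcategory of $\dcat R$ that contains the direct sum $U^{(\Lambda)}$ for each $U$ in $\cat U$ and each set $\Lambda$. Set
\[
F_\vp(\cat U)=\{M\in\dfl S\mid \vp_*(M)\in\cat U^\oplus\}\,.
\]
This is a thick subcategory of $\dfl S$.
\end{chunk}

The proof of the next lemma is a standard compactness argument; compare \cite[Section~2.2]{BV}.

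\begin{lemma}
\label{le:compact}
One has $\cat U^\oplus\cap\dfl R=\cat U$.
\end{lemma}

\begin{proof}
Let $\cat V$ consist of the complexes $Y$ such that each morphism $L\to Y$, with $L$ in $\dfl R$, factors through an object of $\cat U$. It suffices to prove $\cat U^\oplus\subseteq\cat V$. Each $U^{(\Lambda)}$ is in $\cat V$, because $\Hom_{\dcat R}(L,U^{(\Lambda)})\cong\Hom_{\dcat R}(L,U)^{(\Lambda)}$. Clearly $\cat V$ is closed under suspensions and summands.

Take an exact triangle $Y'\to Y\to Y''\to$ with $Y',Y''$ in $\cat V$, and a morphism $L\to Y$. Factor $L\to Y''$ through some $U''$ in $\cat U$ and form an exact triangle $L'\to L\to U''\to$. The induced morphism $L'\to Y'$ factors through some $U'$ in $\cat U$. Then $L\to Y$ factors through the homotopy pushout of $L\leftarrow L'\to U'$, which is an extension of $U''$ by $U'$. Hence $Y$ is in $\cat V$.
\end{proof}

\begin{chunk}
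\label{ch:G}
Suppose $[\ell:k]$ is finite. By the lemma, $F_\vp(\cat U)$ is the preimage of $\cat U$ under $\vp_*\colon\dfl S\to\dfl R$. It follows that $F_{\vp\psi}=F_\vp F_\psi$ for \emph{every} local homomorphism $\psi$ with target $R$. Setting $G_\vp(\cat T)=\thick_R(\vp_*\cat T)$, one has
\[
G_\vp(\cat T)\subseteq\cat U\iff \cat T\subseteq F_\vp(\cat U)\,.
\]
Thus if one of $F_\vp$ and $G_\vp$ is bijective, they are inverse isomorphisms of lattices. Moreover $F_\vp$ is surjective if and only if $F_\vp G_\vp$ is the identity, and this holds if and only if \emph{finite building ascends along $\vp$}: for $M,N$ in $\dfl S$, if $M\models_RN$, then $M\models_SN$.
\end{chunk}

\begin{chunk}
\label{ch:ILLP}
Let $\vp\colon R\to S$ be a surjective local map with kernel $I$ and $\pdim_RS$ finite. By \cite[Lemma~3.2, Theorem~5.6, Corollary~5.10]{ILLP}, the following are equivalent:
\begin{enumerate}
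\item $\vp$ is exceptional complete intersection;
\item the map $I/\fm I\to\fm/\fm^2$ is injective;
\item finite building ascends along $\vp$;
\item $F_\vp$ is an isomorphism of lattices.
\end{enumerate}
By \cite[Lemma~5.2]{ILLP}, each $M$ in $\dfl S$ satisfies $S\lotimes_RM\sim_RM$. So under the conditions above one has $S\lotimes_RM\sim_SM$, where $S$ acts on the left factor.
\end{chunk}

\begin{lemma}
\label{le:injective}
Let $\vp\colon R\to S$ be a surjective local map. Then $F_\vp$ is injective if and only if some nonzero $M$ in $\dfl S$ is perfect over $R$.
\end{lemma}

\begin{proof}
If $F_\vp$ is injective, then $F_\vp(\thick_RK^R)\neq F_\vp(0)=0$. Conversely, given such an $M$ one has $M\sim_RK^R$, by \ref{ch:HN}. For each $L$ in $\dfl R$ the $S$-complex $M\lotimes_RL$ is therefore in $\dfl S$ and satisfies $M\lotimes_RL\sim_RL$. Hence $G_\vp F_\vp$ is the identity.
\end{proof}

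\begin{theorem}
\label{thm:surjective}
A surjective local map $\vp\colon R\to S$ is exceptional complete intersection if and only if $F_\vp$ is bijective.
\end{theorem}

\begin{proof}
Given \ref{ch:ILLP}, it suffices to prove that $\pdim_RS$ is finite when $F_\vp$ is bijective. Choose $M$ as in Lemma~\ref{le:injective}, and let $S$ act on
\[
Y=M\lotimes_RK^S
\]
through $M$. As $M$ is perfect over $R$, the complex $Y$ is in $\dfl S$ and $K^S\models_RY$. Finite building ascends, so $Y$ is perfect over $S$. Thus
\[
k\lotimes_SY\simeq (k\lotimes_SM)\lotimes_RK^S
\]
has bounded homology. Since $k\lotimes_SM$ is a nonzero direct sum of suspensions of $k$, the homology of $k\lotimes_RK^S$ is bounded as well. Now $K^S$ is obtained by base change from a Koszul complex on elements of $\fm$, so $k\lotimes_RK^S$ is a direct sum of suspensions of $k\lotimes_RS$. Hence $\pdim_RS$ is finite.
\end{proof}

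\section{Test complexes}
\label{se:test}

In this section we produce obstructions to finite building from the homotopy Lie algebra of a local ring $(S,\fn,\ell)$. In degree two they are a version of the cohomological supports used in \cite{Pollitz}.

\begin{chunk}
\label{ch:closure}
We recall some facts from \cite[Sections~6.3, 7.1, 10.2]{Avramov}. Let $C=S\langle X\rangle$ be an acyclic closure of $\ell$. It is a minimal free resolution of $\ell$, with exterior variables in odd degrees and divided power variables in even degrees. The subspace $\pi^n(S)$ of $\Ext^n_S(\ell,\ell)$ consists of the classes of the $S$-linear chain $\Gamma$-derivations of $C$ of degree $-n$, and its rank is the cardinality of $X_n$. The algebra $\Ext_S(\ell,\ell)$ is the universal envelope of $\pi(S)$; in particular, nonzero elements of $\pi(S)$ of even degree are not nilpotent.

The ring $S$ is a \emph{hypersurface} if $\widehat S\cong Q/(f)$ with $Q$ regular, where $f=0$ is allowed. This is so if and only if $X_2$ has at most one element, and $S$ is regular if and only if $X_2$ is empty.
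\end{chunk}

\begin{chunk}
\label{ch:H}
Fix an even integer $n\geq 2$, write $X_n=\{x_1,\dots,x_r\}$, and set
\[
T=S\langle X_{\leq n}\rangle\quad\text{and}\quad \HH_S(M)=\hh(T\otimes_SM)\quad\text{for $M$ in $\dcat S$.}
\]
No $x_i$ occurs in the differential of a variable of $T$, so the $\Gamma$-derivations $\chi_i=\partial/\partial x_i$ are commuting chain maps. As $\hh_0(T)=\ell$, this makes $\HH_S$ a homological functor to graded modules over $\ell[\chi]=\ell[\chi_1,\dots,\chi_r]$. For any ideal $\fa$ of $\ell[\chi]$, the complexes $M$ for which some power of $\fa$ annihilates $\HH_S(M)$ form a thick subcategory of $\dcat S$, closed under the operations $M\mapsto M^{(\Lambda)}$.
\end{chunk}

\begin{lemma}
\label{le:test}
The $\ell[\chi]$-module $\HH_S(\ell)$ is faithful. There is an $\ell$-linear isomorphism $\zeta\mapsto\lambda_\zeta$ from $\pi^n(S)$ to the space of linear forms in $\ell[\chi]$ such that, for $\zeta\ne0$, the annihilator of $\HH_S(\cone\zeta)$ is the ideal $(\lambda_\zeta)$.
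\end{lemma}

\begin{proof}
By minimality $\HH_S(\ell)=\ell\langle X_{\leq n}\rangle$. This is a direct sum of shifts of the graded dual of $\ell[\chi]$, and so it is faithful.

Let $\zeta$ be represented by a chain $\Gamma$-derivation $\theta$. The map $T\otimes_SC\to T\otimes_S\ell$ is a surjective quasi-isomorphism of dg algebras with divided powers, and its target has zero differential. Lift each $x\in X_{\leq n}$ to a cycle $z_x$. Products of divided powers of the $z_x$ are then cycles lifting the monomial basis of $\HH_S(\ell)$. The map $\HH_S(\zeta)$ is induced by the $\Gamma$-derivation $1\otimes\theta$. For degree reasons, this derivation kills $z_x$ when $|x|<n$ and sends $z_{x_i}$ to an element of $S$; let $c_i\in\ell$ be its residue class. It follows that $\HH_S(\zeta)$ is multiplication by
\[
\lambda_\zeta=c_1\chi_1+\dots+c_r\chi_r\,.
\]
Since $T$ and $C$ agree in degrees at most $n$, the component of $\HH_S(\zeta)$ in degree $n$ is the map $\Tor^S_n(\ell,\ell)\to\ell$ induced by $\zeta$, which vanishes only if $\zeta=0$. Thus the linear map $\zeta\mapsto\lambda_\zeta$ is injective, and hence bijective by a count of ranks.

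A nonzero linear form $\lambda$ acts surjectively on the graded dual of $\ell[\chi]$, with kernel the graded dual of $\ell[\chi]/(\lambda)$. So for $\zeta\ne0$ the module $\HH_S(\cone\zeta)$ is a nonzero direct sum of shifts of the graded dual of $\ell[\chi]/(\lambda_\zeta)$.
\end{proof}

\section{Extensions of the residue field}
\label{se:flat}

Throughout this section $\vp\colon(R,\fm,k)\to(S,\fn,\ell)$ is a flat local homomorphism with $\fm S=\fn$. The goal is Theorem~\ref{thm:flat}, which decides when $F_\vp$ is bijective.

\begin{chunk}
\label{ch:free}
Each $L$ in $\dfl R$ can be represented by a complex of $R/\fm^e$-modules for some $e\geq1$. The flat $R/\fm^e$-module $S/\fm^eS$ is free, so $\vp_*(S\otimes_RL)\cong L^{(\Lambda)}$ for a nonempty set $\Lambda$. Lemma~\ref{le:compact} yields
\begin{equation}
\label{eq:free}
S\otimes_RL\in F_\vp(\cat U)\iff L\in\cat U\,.
\end{equation}
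In particular, $F_\vp(\cat U)\subseteq F_\vp(\cat U')$ if and only if $\cat U\subseteq\cat U'$.
\end{chunk}

The next lemma approximates $S$ by $R$-algebras of finite type. Their closed fibers are allowed to have positive dimension.

\begin{lemma}
\label{le:colimit}
Assume $R$ is artinian and $k\subseteq\ell$ is algebraic. Then $S$ is a filtered colimit of flat $R$-algebras $B=P/(\boldsymbol f)$, where $P$ is a polynomial ring over $R$ in finitely many variables, $\boldsymbol f$ is a regular sequence, and $P_\fq\to B_\fq$ is exceptional complete intersection for $\fq$ the preimage of $\fn$ in $P$.
\end{lemma}

\begin{proof}
Choose generators $\theta_\alpha$ for $\ell$ over $k$, indexed by a well-ordered set $A$. Lift the minimal polynomial of $\theta_\alpha$ over $k(\theta_\beta\mid\beta<\alpha)$ to a polynomial $g_\alpha\in k[t_\beta\mid\beta\leq\alpha]$ that is monic in $t_\alpha$. By transfinite induction, the $g_\alpha$ generate the kernel of $k[t_A]\to\ell$. Lift this map to a homomorphism $R[t_A]\to S$; it is surjective because $\fm$ is nilpotent. As $S$ is flat, its kernel $\fa$ satisfies $\fa/\fm\fa\cong(g_\alpha\mid\alpha\in A)$. Hence $\fa$ is generated by lifts $f_\alpha$ of the $g_\alpha$.

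Call a finite subset $\Gamma\subseteq A$ closed if $g_\alpha\in k[t_\Gamma]$ for each $\alpha\in\Gamma$. Unions of two closed sets are closed, and by induction on $\alpha$ each $\alpha\in A$ lies in one. Consider pairs of finite sets $\Gamma\subseteq\Gamma'$, with $\Gamma$ closed and with $\boldsymbol f=(f_\alpha)_{\alpha\in\Gamma}$ contained in $P=R[t_{\Gamma'}]$. They form a directed set, and $S$ is the colimit of the rings $B=P/(\boldsymbol f)$.

Each $g_\alpha$ with $\alpha\in\Gamma$ remains irreducible over the smaller field generated by the $\theta_\beta$ with $\beta\in\Gamma$ and $\beta<\alpha$. So $\boldsymbol g=(g_\alpha)_{\alpha\in\Gamma}$ is a regular sequence in $k[t_{\Gamma'}]$, and the quotient $B/\fm B$ is a polynomial ring over a field. The local criterion for flatness shows that $\boldsymbol f$ is regular and $B$ is flat over $R$. Since $B/\fm B$ is regular, $\boldsymbol g$ is part of a regular system of parameters for $(P/\fm P)_\fq$. Thus $\boldsymbol f$ is linearly independent in the cotangent space of $P_\fq$.
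\end{proof}

\begin{lemma}
\label{le:descent}
If $k\subseteq\ell$ is purely inseparable, then for each $M$ in $\dfl S$ there is an $L$ in $\dfl R$ with $M\sim_SS\otimes_RL$.
\end{lemma}

\begin{proof}
We may assume $M$ is a complex of $S/\fm^eS$-modules, and it suffices to find $L$ over $R/\fm^e$. So assume $R$ is artinian and write $S=\colim B$ as in Lemma~\ref{le:colimit}.

First we descend $M$ to some $B$. Let $\cat C(B)$ be the smallest triangulated subcategory of $\dcat B$ containing $B/\fm B$. When $B'$ is a later term of the system, or is $S$, flatness over $R$ gives
\begin{gather*}
B'\lotimes_BB/\fm B\simeq B'/\fm B'\,,\\
\Ext_{B'}(B'/\fm B',B'/\fm B')\cong\Ext_R(k,B'/\fm B')\,.
\end{gather*}
The functor $\Ext_R(k,-)$ commutes with filtered colimits of modules. By the five lemma, for all $Y,Z$ in $\cat C(B)$ the map
\[
\colim_{B'}\Hom_{\dcat{B'}}(B'\lotimes_BY,B'\lotimes_BZ)\longrightarrow\Hom_{\dcat S}(S\lotimes_BY,S\lotimes_BZ)
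\]
is bijective. Therefore the class of complexes isomorphic to some $S\lotimes_BY$ is closed under suspensions and cones. It contains $\ell$, so $M\simeq S\lotimes_BY$ for some $B=P/(\boldsymbol f)$ and some $Y$ in $\cat C(B)$.

Let $\fq\subset P$ be the preimage of $\fn$. The ring $\ell_0=P/\fq$ is a finite, purely inseparable, field extension of $k$. Set $K=K(\fq)$ and $L=K\otimes_PY$. Then $L$ is in $\dfl{B_\fq}$, and hence also in $\dfl R$. One has
\begin{equation}
\label{eq:first}
M\sim_SS\lotimes_BL\sim_SS\lotimes_PL\,.
\end{equation}
The first relation is by \ref{ch:HN}. The second follows by base change from the relation $L\sim B_\fq\lotimes_{P_\fq}L$ over $B_\fq$, which is given by \ref{ch:ILLP}.

Now consider $P^e=P\otimes_RP$. The complex $K\otimes_RK$ is perfect over $P^e$. So is $K$, with $P^e$ acting through the multiplication map, because the kernel of that map is generated by a regular sequence. The support of $K\otimes_RK$ is $\Spec(\ell_0\otimes_k\ell_0)$. By pure inseparability this is a single point, so it equals the support of $K$. Thus $K\otimes_RK\sim_{P^e}K$ by \ref{ch:HN}. Applying $-\lotimes_PL$ gives
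\[
K\otimes_R(K\otimes_PL)\sim_PK\otimes_PL\,.
\]
Since $K\otimes_PL\sim L$ over $P$, and hence over $R$, we get $K\otimes_RL\sim_PL$, where $P$ acts on $K\otimes_RL$ through $K$. Consequently
\[
S\lotimes_PL\sim_S(S\otimes_PK)\otimes_RL\sim_SS\otimes_RL\,,
\]
the last relation by \ref{ch:HN}. Combine this with \eqref{eq:first}.
\end{proof}

\begin{lemma}
\label{le:nondescent}
If $R$ is not a hypersurface and $F_\vp$ is surjective, then $k\subseteq\ell$ is purely inseparable.
\end{lemma}

\begin{proof}
We use \ref{ch:H} with $n=2$; by hypothesis $r\geq2$. An acyclic closure of $k$ over $R$ gives, by base change, one of $\ell$ over $S$. So for $M$ in $\dcat S$ and $L$ in $\dcat R$ there are isomorphisms, compatible with the operators $\chi_i$,
\[
\HH_R(\vp_*M)\cong\HH_S(M)\quad\text{and}\quad \HH_S(S\otimes_RL)\cong\ell\otimes_k\HH_R(L)\,.
\]
Fix $a\in\ell$ and set $\lambda=\chi_1-a\chi_2$. By Lemma~\ref{le:test} there is an $M$ in $\dfl S$ such that the annihilator of $\HH_S(M)$ is $(\lambda)$. Write $\thick_S(M)=F_\vp(\cat U)$. Then $\vp_*M$ is in $\thick_R(L)^\oplus$ for a single $L$ in $\cat U$. Let $\fa\subseteq k[\chi]$ be the annihilator of $\HH_R(L)$.

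A power of $\fa$ annihilates $\HH_S(M)$, by \ref{ch:H}, so $\fa\subseteq(\lambda)$. On the other hand $M\models_SS\otimes_RL$ by \eqref{eq:free}, so a power of $\lambda$ lies in the annihilator of $\ell\otimes_k\HH_R(L)$, which is $\fa\,\ell[\chi]$. Substitute $\chi_1=t$, $\chi_2=1$, and $\chi_i=0$ for $i\geq3$. The image of $\fa$ is an ideal $(p)$ of $k[t]$ such that $p(a)=0$ and $p$ divides a power of $t-a$ in $\ell[t]$. Hence $a$ is purely inseparable over $k$.
\end{proof}

\begin{chunk}
\label{ch:hypersurface}
Suppose $R$ is a hypersurface and $M$ in $\dfl R$ is nonzero. Then $M\models_RK^R$, by \cite[Theorem~9.4]{DGI} applied to $\widehat R$. If $M$ is not perfect, then $M\oplus R\models_Rk$, because hypersurfaces are dominant~\cite[Proposition~5.10]{Takahashi}; tensoring with $K^R$ gives $M\models_Rk$. So $\Thick\dfl R$ is the chain
\[
0\subsetneq\thick_R(K^R)\subseteq\dfl R\,,
\]
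where equality holds on the right exactly when $R$ is regular.
\end{chunk}

\begin{theorem}
\label{thm:flat}
Let $\vp\colon(R,\fm,k)\to(S,\fn,\ell)$ be a flat local homomorphism with $\fm S=\fn$. Then $F_\vp$ is an embedding of ordered sets. It is surjective if and only if $k\subseteq\ell$ is purely inseparable or $R$ is a hypersurface.
\end{theorem}

\begin{proof}
The first assertion is in \ref{ch:free}, and the ``only if'' part is Lemma~\ref{le:nondescent}.

If $R$ is a hypersurface, then so is $S$, and one is regular if and only if the other is, because acyclic closures are preserved by base change along $\vp$. By \ref{ch:hypersurface} the two lattices are finite and of the same size, so $F_\vp$ is surjective.

Assume $k\subseteq\ell$ is purely inseparable. Given a thick subcategory $\cat T$ of $\dfl S$, let $\cat U$ consist of the $L$ in $\dfl R$ with $S\otimes_RL$ in $\cat T$. By \eqref{eq:free}, the thick subcategories $\cat T$ and $F_\vp(\cat U)$ contain the same complexes of the form $S\otimes_RL$. They are therefore equal, by Lemma~\ref{le:descent}.
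\end{proof}

\section{Local homomorphisms}
\label{se:local}

In this section $\vp\colon(R,\fm,k)\to(S,\fn,\ell)$ is an arbitrary local homomorphism, and we prove Theorem~\ref{thm:1}.

\begin{chunk}
\label{ch:cohen}
By \cite[Theorem~1.1]{AFH}, the composition $R\to S\to\widehat S$ has a Cohen factorization
\[
R\xrightarrow{\ \dot\vp\ }R'\xrightarrow{\ \vp'\ }\widehat S\,,
\]
where $\dot\vp$ is flat and local, $R'/\fm R'$ is regular, and $\vp'$ is surjective. The map $\vp$ is \emph{exceptional complete intersection} if $\Ker\vp'$ is generated by a regular sequence and $\edim R-\dim R=\edim S-\dim S$. Equivalently, the surjection $\vp'$ is exceptional complete intersection. This does not depend on the factorization; see \cite[Section~2]{BIK}. Such a map has finite flat dimension.

Let $\boldsymbol x\subset R'$ lift a regular system of parameters of $R'/\fm R'$, and set $R''=R'/(\boldsymbol x)$. By \cite[Theorem~22.5 and its corollary]{Matsumura}, the sequence $\boldsymbol x$ is regular and $R''$ is flat over $R$. Thus $\rho\colon R'\to R''$ is exceptional complete intersection, and $\rho\dot\vp\colon R\to R''$ is a map as in Section~\ref{se:flat}, with residue field extension $k\subseteq\ell$.
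\end{chunk}

\begin{theorem}
\label{thm:main}
For any local homomorphism $\vp$ the following are equivalent:
\begin{enumerate}
\item $F_\vp$ is bijective;
\item $F_\vp$ is an isomorphism of lattices;
\item $\vp$ is exceptional complete intersection, and $k\subseteq\ell$ is purely inseparable or $R$ is a hypersurface.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{ch:HN} we may assume $S$ is complete. With the notation of \ref{ch:cohen}, one has by \ref{ch:G}
\[
F_\vp=F_{\vp'}F_{\dot\vp}\quad\text{and}\quad F_{\rho\dot\vp}=F_\rho F_{\dot\vp}\,.
\]
If $\vp$ is exceptional complete intersection, then $F_{\vp'}$ and $F_\rho$ are isomorphisms of lattices, by \ref{ch:ILLP}. In that case the three conditions are equivalent, by Theorem~\ref{thm:flat} applied to $\rho\dot\vp$. It remains to prove that (1) forces $\vp$ to be exceptional complete intersection.

Assume (1). Then $F_{\vp'}$ is surjective. Also $F_\vp(\thick_RK^R)\ne F_\vp(0)=0$, so there is a nonzero $M$ in $\dfl S$ with $\vp_*M$ in $\thick_R(K^R)^\oplus$. Hence
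\[
k\lotimes_RM\simeq(R'/\fm R')\lotimes_{R'}M
\]
has bounded homology. The regular ring $R'/\fm R'$ finitely builds $\ell$, so $\ell\lotimes_{R'}M$ has bounded homology too; that is, $M$ is perfect over $R'$. By Lemma~\ref{le:injective} the map $F_{\vp'}$ is injective, and Theorem~\ref{thm:surjective} applies to $\vp'$.
\end{proof}

Whatever the residue fields, a single complex detects the exceptional complete intersection property.

\begin{proposition}
\label{prop:one}
A local homomorphism $\vp$ is exceptional complete intersection if and only if $\thick_S(K^S\lotimes_Rk)=\dfl S$.
\end{proposition}

\begin{proof}
We may assume $S$ is complete. Set $Y=K^S\lotimes_Rk\simeq K^S\lotimes_{R'}(R'/\fm R')$. Tensoring $Y$ with the Koszul complex on $\boldsymbol x$ gives $K^S\lotimes_{R'}\ell$. It also gives a finite direct sum of suspensions of $Y$, since $\boldsymbol x$ maps into $\fn$. So we may replace $\vp$ by $\vp'$ and assume it is surjective. Then $Y$ is a finite direct sum of suspensions of $S\lotimes_Rk$.

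If $\vp$ is exceptional complete intersection, then $S\lotimes_Rk\sim_Sk$ by \ref{ch:ILLP}. Conversely, if $S\lotimes_Rk\sim_Sk$, then $\pdim_RS$ is finite. The kernel $J$ of the map $\Ext_S(k,k)\to\Ext_R(k,k)$ annihilates
\[
\Ext_S(S\lotimes_Rk,k)\cong\Ext_R(k,k)\,.
\]
So a power of $J$ annihilates $\Ext_S(N,k)$ for each $N$ in $\thick_S(S\lotimes_Rk)$. Taking $N=k$ shows that $J$ is nilpotent, and so $\pi^2(\vp)$ is injective, by \ref{ch:closure}. By the Jacobi--Zariski sequence in \cite[2.6, 2.7]{ILLP}, this is equivalent to condition (2) in \ref{ch:ILLP}.
\end{proof}

\section{The bounded derived category}
\label{se:global}

In this section we deduce Theorem~\ref{thm:2}. The rings need not be local.

\begin{chunk}
\label{ch:local-global}
For $M$ in $\dfb R$ and $\fp$ in $\Spec R$, set $M(\fp)=(K(\fp)\otimes_RM)_\fp$. For a thick subcategory $\cat U$ of $\dfb R$, let $\cat U(\fp)$ be the thick subcategory of $\dfl{R_\fp}$ generated by the $M(\fp)$ with $M$ in $\cat U$. The local-to-global principle of Benson, Iyengar, and Krause~\cite{BIKr} gives
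\[
M\in\cat U\iff M(\fp)\in\cat U(\fp)\text{ for all }\fp\,.
\]
We recall the argument. If $M$ is not in $\cat U$, choose an ideal $\fp$ maximal such that $N=K(\fp)\otimes_RM$ is not in $\cat U$. It is prime, by \ref{ch:HN}, and each element outside $\fp$ acts invertibly on $N$ in the Verdier quotient $\cat Q=\dfb R/\cat U$. The homological functor $\Hom_{\cat Q}(N,-)_\fp$ is thus nonzero on $N$. It vanishes on $\cat U$ and factors through $\dfb{R_\fp}$, so $N_\fp$ is not in $\cat U(\fp)$.

For a thick subcategory $\cat U_0$ of $\dfl{R_\fp}$, set
\[
\widetilde{\cat U}_0=\{M\in\dfb R\mid \supp M\subseteq V(\fp)\text{ and }M_\fp\in\cat U_0\}\,.
\]
Each object of $\cat U_0$ is the localization of some $M$ in $\dfb R$, and then $K(\fp)\otimes_RM$ is in $\widetilde{\cat U}_0$. Hence $\widetilde{\cat U}_0(\fp)=\cat U_0$. For $\fp'\ne\fp$ the category $\widetilde{\cat U}_0(\fp')$ does not depend on $\cat U_0$: it is $\dfl{R_{\fp'}}$ if $\fp'\supset\fp$, and zero otherwise.
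\end{chunk}

\begin{theorem}
\label{thm:global}
Let $\vp\colon R\to S$ be a finite map. The assignment $G(\cat T)=\thick_R(\vp_*\cat T)$ is a bijection from $\Thick\dfb S$ to the set of thick subcategories of $\dfb R$ supported in $\supp_RS$ if and only if the following conditions hold:
\begin{enumerate}
\item the map $\Spec S\to\Spec R$ is injective;
\item for each $\fq$ in $\Spec S$, with $\fp=\fq\cap R$, the map $\vp_\fq\colon R_\fp\to S_\fq$ is exceptional complete intersection, and its residue field extension is purely inseparable or $R_\fp$ is a hypersurface.
\end{enumerate}
\end{theorem}

\begin{proof}
First we check that (1) is necessary. For a prime $\fq$ over $\fp$, the set
\[
W_\fq=\{\fq\}\cup\{\fr\in\Spec S\mid \fr\cap R\supsetneq\fp\}
\]
is specialization closed. Let $\cat T_\fq$ consist of the complexes in $\dfb S$ supported in $W_\fq$. Each prime $\fp'\supseteq\fp$ lies under some $\fr$ in $W_\fq$, and $(S/\fr)_{\fp'}$ is a nonzero vector space over the residue field at $\fp'$. By \ref{ch:local-global}, the category $G(\cat T_\fq)$ consists of all the complexes in $\dfb R$ supported in $V(\fp)$. So if $G$ is injective, only one prime lies over $\fp$.

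From now on assume (1). Then $S_\fp=S_\fq$ and $\fp S_\fq$ is primary to the maximal ideal, so \ref{ch:HN} gives
\begin{equation}
\label{eq:local}
G(\cat T)(\fp)=G_{\vp_\fq}(\cat T(\fq))\,.
\end{equation}
By Theorem~\ref{thm:main} and \ref{ch:G}, condition (2) says that each $G_{\vp_\fq}$ is bijective.

Assume (2). Then $G$ is injective, by \eqref{eq:local} and \ref{ch:local-global}. The $R$-module $S$ has finite projective dimension locally, and hence is perfect \cite[Lemma~4.5]{BM}. If $L$ in $\dfb R$ is supported in $\supp_RS=V(\Ker\vp)$, then \ref{ch:HN} yields
\[
S\lotimes_RL\sim_RK(\Ker\vp)\otimes_RL\sim_RL\,.
\]
Thus $G$ is surjective.

Conversely, assume $G$ is bijective and fix $\fq$. Given $\cat U_0$ in $\Thick\dfl{R_\fp}$, write $\widetilde{\cat U}_0=G(\cat T)$; then $\cat U_0=G_{\vp_\fq}(\cat T(\fq))$ by \eqref{eq:local}. If $G_{\vp_\fq}(\cat T_0)=G_{\vp_\fq}(\cat T_1)$, then $G(\widetilde{\cat T}_0)=G(\widetilde{\cat T}_1)$ by \eqref{eq:local} and \ref{ch:local-global}. Hence $\widetilde{\cat T}_0=\widetilde{\cat T}_1$, and so $\cat T_0=\cat T_1$. Thus $G_{\vp_\fq}$ is bijective.
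\end{proof}

\section{Ascent of finite building}
\label{se:ascent}

In this section $\vp\colon R\to S$ is a surjective local map and $k$ is the residue field. Neither half of the bijectivity in Theorem~\ref{thm:surjective} suffices on its own: $F_\vp$ is injective whenever $\pdim_RS$ is finite, and it is surjective whenever $S=k$. Injectivity is characterized in Lemma~\ref{le:injective}. Here we examine surjectivity and prove Theorem~\ref{thm:3}.

\begin{theorem}
\label{thm:ascent}
If finite building ascends along $\vp$, then the kernel of $\pi(\vp)$ has finite rank and is concentrated in odd degrees.
\end{theorem}

\begin{proof}
Suppose $\zeta\neq0$ is in the kernel of $\pi^n(\vp)$, with $n$ even. Then $\vp_*(\zeta)=0$, so $\cone\zeta\simeq\shift k\oplus\shift^nk$ in $\dcat R$. Ascent gives $\cone\zeta\models_Sk$. By \ref{ch:H} and Lemma~\ref{le:test}, a power of $\lambda_\zeta$ then annihilates the faithful module $\HH_S(k)$, which is absurd.

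So the kernel is an ideal of $\pi(S)$ concentrated in odd degrees, and hence it is abelian. It has finite rank because the sum of the solvable ideals of $\pi(S)$ does, by a theorem of F\'elix, Halperin, Jacobsson, L\"ofwall, and Thomas~\cite{FHJLT}.
\end{proof}

Recall that $\vp$ is \emph{large} if $\Ext_S(k,k)\to\Ext_R(k,k)$ is injective. By \cite[Theorem~1.1]{Levin}, this holds if and only if $\Tor^R(S,k)\to\Tor^R(k,k)$ is injective.

\begin{example}
\label{ex:large}
Let $k$ be a field. Let $R$ be the quotient of $k[u,v,w,y,z]$ by $y^2-uz$ and all quadratic monomials other than $uv,uw,uz,y^2$. Then $\fm^3=0$, and $uv,uw,uz$ is a basis of $\fm^2$. Set $S=R/(z)$; this is the quotient of $k[u,v,w,y]$ by all quadratic monomials other than $uv$ and $uw$. We show that $R\to S$ is large and that finite building does not ascend along it.

\smallskip
\emph{The map is large.} Consider the family of ideals of $R$ consisting of $0$ and the ideals generated by $z$ and some of the other variables. Each nonzero member $J'$ has the form $J+(t)$, where $t\notin J$ is a variable and both $J$ and $(J:t)$ are in the family. This is because $(0:z)=(v,w,y,z)$ and $S$ is defined by quadratic monomials. The family is thus a Koszul filtration in the sense of Conca, Trung, and Valla~\cite{CTV}. The exact sequences
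\[
0\to (R/(J:t))(-1)\to R/J\to R/J'\to0
\]
show, by induction on $i$ and on the number of generators, that $\Tor^R_i(R/J,k)$ is concentrated in internal degree $i$ for each $J$ in the family. For degree reasons the maps $\Tor^R(R/J,k)\to\Tor^R(R/J',k)$ are therefore injective. Composing such maps from $(z)$ to $\fm$ shows that $\Tor^R(S,k)\to\Tor^R(k,k)$ is injective.

\smallskip
\emph{The complexes.} Let $E$ be the $R$-module with generators $e,f$ and relations
\[
we=0\,,\qquad ze=wf\,,\qquad vf=yf=zf=0\,.
\]
It has the $k$-basis $e,\ f,\ ue,\ ve,\ ye,\ uf,\ wf,\ uve,\ uwf$, and $y^2e=uze=uwf$. Set
\[
M_1=Rf+Rye\,,\qquad M_0=E/Rf\,.
\]
Both are annihilated by $z$, so the natural map $M_1\to M_0$ defines an $S$-complex $M$. Its homology modules are
\begin{align*}
N'&=\hh_1(M)=Rf\cong k[u,w]/(u^2,w^2)\,,\\
N&=\hh_0(M)=E/M_1\cong k[u,v]/(u^2,v^2)\,.
\end{align*}
The $R$-complex $M_1\hookrightarrow E$ is quasi-isomorphic to $N$, and its natural map to $M$ is bijective on $\hh_0$. So $N$ is a direct summand of $M$ in $\dcat R$, and $M\models_RN$. To prove that $M$ does not finitely build $N$ over $S$, we construct a homological functor that vanishes on $M$ but not on $N$. The construction is of Bernstein--Gelfand--Gelfand type.

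\smallskip
\emph{The functor.} Let $V$ be the $k$-vector space with basis $a_{ij},b_{ij}$ for $i,j\geq0$. Reading symbols with a negative index as zero, define operators on $V$ by
\begin{align*}
\alpha a_{ij}&=a_{i-1,j}\,,&\beta a_{ij}&=(-1)^ia_{i,j-1}\,,&\gamma a_{ij}&=(-1)^ia_{ij}\,,\\
\alpha b_{ij}&=b_{i+1,j}\,,&\beta b_{ij}&=(-1)^ib_{ij}\,,&\gamma b_{ij}&=(-1)^ib_{i,j+1}\,.
\end{align*}
Let $\eta$ send $a_{00}$ to $a_{01}$, send $a_{01}$ to $b_{00}$, and kill the other basis vectors. Since $\alpha$ anticommutes with $\beta$ and with $\gamma$, the element
\[
D=u\otimes\alpha+v\otimes\beta+w\otimes\gamma+y\otimes\eta
\]
of $S\otimes_k\operatorname{End}_k(V)$ has square zero. For a bounded complex $Y$ of finitely generated $S$-modules, let $d$ act on $Y\otimes_kV$ as $\partial\otimes1+(-1)^iD$ on $Y_i\otimes_kV$. Then $d^2=0$; set $h(Y)=\Ker d/\operatorname{Im}d$.

The functor $h$ takes short exact sequences of complexes to exact triangles of vector spaces. If $Y$ is acyclic, choose a $k$-linear contraction $\sigma$ of $Y$. Then $d\sigma+\sigma d$ is the sum of the identity and an operator that raises homological degree. It is thus invertible, and so $h(Y)=0$. Hence $h$ is a homological functor on $\dfl S$, and the complexes on which it vanishes form a thick subcategory.

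\smallskip
\emph{The computation.} The differential module $N\otimes_kV$ is, up to signs, the cone of $\beta$ acting on the complex $V\xrightarrow{\alpha}V$. On the span of the $b_{ij}$ the map $\beta$ is bijective. On the span of the $a_{ij}$ the map $\alpha$ is surjective, and $\beta$ acts surjectively on $\Ker\alpha$, with kernel $ka_{00}$. Therefore $h(N)$ has rank one, with basis the class of $e\otimes a_{00}$.

Likewise $N'\otimes_kV$ is the cone of $\gamma$ acting on $V\xrightarrow{\alpha}V$. On the span of the $a_{ij}$ the map $\gamma$ is bijective. On the span of the $b_{ij}$ the map $\alpha$ is injective, and $\gamma$ acts injectively on its cokernel, with cokernel $kb_{00}$. So $h(N')$ has rank one, with basis the class of $uwf\otimes b_{00}$.

Finally, with $e$ in $M_0$ and $ye$ in $M_1$, one has in $M\otimes_kV$ the equality
\[
d(e\otimes a_{00}-ye\otimes\eta a_{00})=y^2e\otimes\eta^2a_{00}=uwf\otimes b_{00}\,.
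\]
Thus the connecting map $h(N)\to h(N')$ of the exact triangle $\shift N'\to M\to N\to$ is bijective. We conclude that $h(M)=0$, whereas $h(N)\neq0$.
\end{example}

\end{document}
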